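\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tp}{\mathfrak{p}}
\newcommand{\p}{\partial}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Uniform vorticity depletion and inviscid damping]{A short proof of uniform vorticity depletion and inviscid damping for periodic shear flows}
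\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Beekie, Chen and Jia on inviscid damping, vorticity depletion and enhanced dissipation, uniformly in the viscosity, near a spectrally stable periodic shear flow with two non-degenerate critical points. As in their theorem, the flow is $C^4$ and the initial vorticity is in $H^3$. The proof needs no modified Green's function, no bound on the Airy kernel and no expansion at the critical layer. A single local energy inequality and a rescaling argument give a weighted limiting absorption principle. The pointwise estimates then follow by commuting two vector fields with the Orr--Sommerfeld system.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $\nu\in(0,1)$, $\tp>2\pi$, $\T=\R/2\pi\Z$ and $\T_\tp=\R/\tp\Z$. We study the two dimensional Navier--Stokes equations linearized at a shear flow $(b(y),0)$,
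\begin{equation}\label{eq:main}
\p_t\omega-\nu\Delta\omega+b(y)\p_x\omega-b''(y)\p_x\psi=0,\qquad \Delta\psi=\omega,
\end{equation}
on $\T\times\T_\tp$, with velocity $(u^x,u^y)=(-\p_y\psi,\p_x\psi)$.

Suppose that $b$ is spectrally stable and has two non-degenerate critical points. Beekie, Chen and Jia \cite{BCJ} proved that the velocity then decays, and the vorticity is depleted at the critical points, at rates independent of $\nu$. Our goal is to give a much shorter proof of their theorem.

\subsection{Review of earlier work}

\subsubsection{Monotonic shear flows}
Inviscid damping that is uniform in the viscosity was obtained in various settings by Grenier, Nguyen, Rousset and Soffer \cite{GNRS}, by Chen, Wei and Zhang \cite{CWZ} and by Jia \cite{Jia}. See also \cite{CLWZ} for the Couette flow in a channel. In the inviscid case, Wei, Zhang and Zhu \cite{WZZhu} showed that sharp decay rates follow from one $H^1$ resolvent bound together with a commuting vector field. We adopt this point of view.

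\subsubsection{Non-monotonic shear flows}
Vorticity depletion was predicted by Bouchet and Morita \cite{BM} and proved for the linearized Euler equations by Wei, Zhang and Zhao \cite{WZZ1,WZZ2}. Ionescu, Iyer and Jia \cite{IIJ} obtained quantitative bounds without symmetry assumptions. The sharp quadratic depletion rate for $\nu=0$ was proved for the Kolmogorov flow by Chen, Jia, Wei and Zhang \cite{CJWZ}, using identities special to that flow. It was extended in \cite{BCJ2} to general $C^6$ flows and $H^4$ data, again for $\nu=0$.

For $\nu>0$ and general $b$, the only proof of Theorem \ref{thm} that we know of is the original one in \cite{BCJ}. It rests on pointwise bounds for a modified Green's function, pointwise bounds for the kernel of a generalized Airy operator in three regimes, and a term by term analysis of an integral operator built from the two.

\subsection{Main equations and assumptions}
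Write $\Delta_k=\p_y^2-k^2$. Our hypothesis is that of \cite{BCJ}.

\begin{assumption}\label{as}
The function $b\in C^4(\T_\tp)$ is real, $b'$ has exactly two zeros $y_1,y_2$, and $b''(y_j)\ne0$. Put $b_j=b(y_j)$. For every integer $k\neq0$ the following hold.
\begin{itemize}
\item The operator $L_k=b-b''\Delta_k^{-1}$ on $L^2(\T_\tp)$ has no eigenvalue in $\C$.
\item There is no generalized embedded eigenvalue. That is, for $\lambda\in b(\T_\tp)\setminus\{b_1,b_2\}$, the only solution $\phi\in H^1(\T_\tp)$ of
\begin{equation}\label{eq:gen}
\Delta_k\phi=\frac{b''\phi}{b-\lambda-i0}:={\rm P.V.}\frac{b''\phi}{b-\lambda}+i\pi\sum_{b(z)=\lambda}\frac{b''(z)\phi(z)}{|b'(z)|}\,\delta(y-z)
\end{equation}
is $\phi=0$.
\end{itemize}
\end{assumption}

We expand \eqref{eq:main} in Fourier series in $x$. By complex conjugation it suffices to treat the modes $k\ge1$. With $\epsilon=\nu/k$ and $\tau=kt$,
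\begin{equation}\label{eq:H}
\omega_k(t)=e^{-\nu k^2t}e^{-i\tau H}\omega_{0k},\qquad H=L_k+i\epsilon\p_y^2 .
\end{equation}
We write the resolvent equation for $H$ as a system, and allow a source in both components:
\begin{equation}\label{eq:P}
\cP_c(v,\phi):=\big((b-c)v+i\epsilon v''-b''\phi,\ \ \Delta_k\phi-v\big)=(f,h).
\end{equation}
Large values of $c$ are harmless. Indeed, $L_k$ is bounded on $H^1(\T_\tp)$ uniformly in $k$, so a Neumann series gives a constant $\Lambda\ge1+\|b\|_{L^\infty}$, independent of $k$ and $\epsilon$, such that
\begin{equation}\label{eq:large}
\|(H-c)^{-1}\|_{H^1\to H^1}\lesssim|c|^{-1}\qquad\text{for }|c|\ge\Lambda,\ \Im c\ge-1.
\end{equation}

\subsection{Main results}
Let $d(y)=\min_j|y-y_j|$, with distances taken in $\T_\tp$, and let $\lb t\rb=(1+t^2)^{1/2}$.

\begin{theorem}[Beekie--Chen--Jia]\label{thm}
Suppose that Assumption \ref{as} holds and let $\gamma\in(3/2,2)$. There exist $\sigma,\nu_0\in(0,1/10)$ with the following property. Let $0<\nu<\nu_0$, and let $\omega$ solve \eqref{eq:main} with data $\omega_0\in H^3(\T\times\T_\tp)$, where $\omega_0$ and $\psi$ have zero mean in $x$. Put $A(t)=e^{-\sigma\nu^{1/2}t}\|\omega_0\|_{H^3}$. Then the following bounds hold for all $t\ge0$ and all $(x,y)$, with constants depending only on $b$, $\tp$ and $\gamma$.

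(i) Uniform inviscid damping:
\begin{equation}\label{eq:damp}
|\psi|+|u^y|\lesssim d(y)^{\gamma-2}\lb t\rb^{-2}A(t),\qquad |u^x|\lesssim\lb t\rb^{-1}A(t).
\end{equation}

(ii) Uniform vorticity depletion:
\begin{equation}\label{eq:depl}
|\omega|\lesssim\big(d(y)^\gamma+\lb t\rb^{-\gamma/2}\big)A(t).
\end{equation}
In particular, for $j\in\{1,2\}$ one can write $\omega=\omega^j_{\rm loc}+\omega^j_{\rm nloc}$ with
\begin{equation}\label{eq:split}
|\omega^j_{\rm loc}|\lesssim\big(|y-y_j|+\nu^{1/4}\big)^\gamma A(t),\qquad|\omega^j_{\rm nloc}|\lesssim\lb t\rb^{-\gamma/2}A(t).
\end{equation}
\end{theorem}

We make three remarks.
\begin{enumerate}
\item For $\gamma\in[15/8,2)$ this is Theorem 1.1 of \cite{BCJ}. As there, the spectral assumption enters the constants through a limiting absorption principle proved by compactness, and the endpoint $\gamma=2$ is not reached.
\item To deduce \eqref{eq:split} from \eqref{eq:depl}, let $\omega^j_{\rm nloc}$ be $\omega$ times a cutoff to $|y-y_j|\lesssim\lb t\rb^{-1/2}$.
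\item We use no result of \cite{BCJ} or of the other papers discussed above.
\end{enumerate}

\subsection{Main ideas of the proof}
From \cite{BCJ}, and from its inviscid predecessors \cite{WZZ1,IIJ}, we keep the general plan. This consists of a weighted limiting absorption principle proved by compactness, with the Poiseuille flow as the limit at a critical point, the subtraction of $\omega_{0k}/b''$ near the critical points, and a derivative tangent to the critical layer. The simplification comes from three changes.

First, we measure the vorticity in $W=H^{-1}\cap\epsilon^{-1/2}H^1$ and the source in the dual space $W^*$. Norms of this kind are familiar from \cite{CLWZ,CWZ}. In them the local Airy estimate follows from the energy identity and the fundamental theorem of calculus in the Fourier variable (Lemma \ref{lem:airy}). Moreover, $\epsilon\p_y^2$ and $\epsilon^{1/2}$ both map $W$ boundedly to $W^*$. The first fact controls every viscous commutator, and the second gives enhanced dissipation. The width of the critical layer never appears.

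Second, our weighted norms are suprema of rescaled local norms. If the limiting absorption principle fails, we rescale at a place where it fails and apply a Liouville theorem. This device is standard in gluing problems, see for example \cite{PR}, and here it replaces the modified Green's function. The admissible exponents lie between $-1$ and $2$, the indicial roots of $-\p_y^2+2/y^2$. The norms do not involve $k$.

Third, we never describe the singularity of the resolvent. We integrate in the spectral parameter first, and then obtain pointwise bounds at a fixed time from a vector field, in the spirit of \cite{WZZhu}.

\subsection{Notations and conventions}\label{sec:not}
Implied constants may depend on $b$, $\tp$ and the fixed exponents, but not on $\nu$, $k$ or $c$. We write $\|\cdot\|$ for the $L^2$ norm, $\lb u,g\rb=\int u\bar g$, and $\hat u(\xi)=\int e^{-iz\xi}u\,dz$. To apply the maximum principle for $-\p^2+q$, $q\ge0$, to a complex function $u$, we apply it to $\Re(e^{i\theta}u)$ for all $\theta$.

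\subsubsection*{Spaces on the line}
For $0<\mu\le1$ let $W=W_\mu$ be the Hilbert space with norm
\[
\|u\|_W^2=\|u\|_{H^{-1}(\R)}^2+\mu\|u\|_{H^1(\R)}^2 ,
\]
and let $W^*$ be its dual for the $L^2$ pairing. The squared norms are given by the Fourier weights $(\lb\xi\rb^{-2}+\mu\lb\xi\rb^2)^{\pm1}$. Hence
\begin{equation}\label{eq:W}
\begin{gathered}
\mu^{1/4}\|u\|\le\|u\|_W,\qquad \|u\|^2\le\|u\|_W\|u\|_{W^*},\\
\|u\|_{H^{-1}}\lesssim\|u\|_{W^*}\le\min\big\{\|u\|_{H^1},\ \mu^{-1/4}\|u\|,\ \mu^{-1/2}\|u\|_{H^{-1}}\big\}.
\end{gathered}
\end{equation}
Bounded Lipschitz multipliers and local $C^2$ changes of variable act boundedly on $H^{\pm1}$. They therefore act boundedly on $W$ and $W^*$, uniformly in $\mu$.

\subsubsection*{Weights}
Given $|c|\le3\Lambda$, let $b_j$ be a critical value nearest to $c$, and set
\begin{equation}\label{eq:rho}
r=\big(|c-b_j|+\epsilon^{1/2}\big)^{1/2},\qquad\rho(y)=|y-y_j|+r .
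\end{equation}
We have $|b'|\approx d$ and $|b-b_i|\approx|y-y_i|^2$ on $\T_\tp$ for $i=1,2$. It follows that
\begin{equation}\label{eq:rho2}
\rho^2\approx|b'|^2+|b-c|+\epsilon^{1/2}.
\end{equation}

\subsubsection*{Weighted spaces}
Fix a small $\eta>0$ depending only on $b$. Let $J=(-\eta,\eta)$, and fix a real $\chi\in C_c^\infty(J)$ equal to $1$ on $J/2$. The \emph{cell} at $y_0$ is the interval $y_0+RJ$, where $R=\rho(y_0)$. On it $R/2\le\rho\le2R$. Put $u^{y_0}(Y)=u(y_0+RY)$. For $E\in\{H^n,W,W^*\}$ define
\[
\|u\|_{E,\beta}=\sup_{y_0\in\T_\tp}R^{-\beta}\|\chi u^{y_0}\|_E ,
\]
where $W$ and $W^*$ are taken with $\mu=\epsilon/R^4\le1$. The index $\beta$ says that $u$ has size $\rho^\beta$.

By a partition of unity, changing $\chi$ or $\eta$, or replacing $\rho$ by a comparable weight of the form \eqref{eq:rho}, gives equivalent norms. We write $m\in\cS^s$ if $|m|+\rho|m'|\lesssim\rho^s$. The following rules are immediate from the definition and \eqref{eq:W}, and are often used without comment:
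\begin{align}
&\|u\|_{E,\beta}\lesssim\|u\|_{E,\beta'}\le r^{\beta-\beta'}\|u\|_{E,\beta}\quad(\beta\le\beta'),\qquad|u|\lesssim\rho^\beta\|u\|_{H^1,\beta},\label{eq:N1}\\
&\|u'\|_{H^{n-1},\beta-1}\lesssim\|u\|_{H^n,\beta},\qquad\|mu\|_{E,\beta+s}\lesssim\|u\|_{E,\beta}\quad(m\in\cS^s),\label{eq:N2}\\
&\|\epsilon^{1/2}u\|_{H^1,\beta}\le\|u\|_{W,\beta-2},\qquad\|\epsilon^{1/2}u\|_{W^*,\beta}\le\|u\|_{H^{-1},\beta-2}\le\|u\|_{W,\beta-2}.\label{eq:N3}
\end{align}
In \eqref{eq:N2}, $E$ is one of $L^2,H^{\pm1},W,W^*$. For the unknown and the source in \eqref{eq:P} we use
\begin{equation}\label{eq:XZ}
\begin{split}
\|(v,\phi)\|_{X^\beta}&=\|\phi\|_{H^1,\beta}+\|v\|_{W,\beta-2}+\|(b-c)v\|_{W^*,\beta},\\
\|(f,h)\|_{Z^\beta}&=\|f\|_{W^*,\beta}+\|h\|_{H^{-1},\beta-2}.
\end{split}
\end{equation}
Away from the critical layer we can divide by $b-c$. The second inequality in \eqref{eq:W} then gives
\begin{equation}\label{eq:ell}
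\|\chi v^{y_0}\|\lesssim R^{\beta-2}\|(v,\phi)\|_{X^\beta}\qquad\text{if }|b-c|\gtrsim R^2\text{ on the cell at }y_0.
\end{equation}

\subsection{Organization of the paper}
Section \ref{sec:local} contains the estimates at unit scale. In section \ref{sec:sdf} we state the limiting absorption principle and use it to bound the spectral density function. Theorem \ref{thm} is proved in section \ref{sec:thm}, and the limiting absorption principle in section \ref{sec:lap}.

\section{Local bounds on generalized Airy operators}\label{sec:local}

\subsection{The local energy estimate}
Let $0<\mu\le1$. Let $B$ be a function with $\|B\|_{C^3(2J)}\lesssim1$ and constant imaginary part $-\alpha\le0$. We assume that one of the following holds:
\begin{equation}\label{eq:alt}
{\rm(a)}\ \ |B'|\gtrsim1\ \text{ on }2J,\qquad\qquad{\rm(b)}\ \ |B|+\mu^{1/2}\gtrsim1\ \text{ on }2J.
\end{equation}

\begin{lemma}\label{lem:airy}
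If $u\in H^1(\R)$ is supported in $J$ and $F=Bu+i\mu u''$, then
\[
\|u\|_W+\|u\|_{H^{-3/4}}\lesssim\|F\|_{W^*}.
\]
\end{lemma}

\begin{proof}
Put $\mathcal E=\mu^{1/2}\|u\|_{H^1}$. The imaginary part of $\lb F,u\rb$, Poincar\'e's inequality and \eqref{eq:W} give
\begin{equation}\label{eq:en}
\alpha\|u\|^2+\mathcal E^2\lesssim\|F\|_{W^*}\|u\|_W,\qquad\|Bu\|_{W^*}+\|\mu^{1/2}u\|_{W^*}\lesssim\|F\|_{W^*}+\mathcal E .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\|u\|_{H^{-3/4}}^2\lesssim\|u\|_W\big(\|F\|_{W^*}+\mathcal E\big).
\end{equation}
In case (b) the function $(B-i\mu^{1/2})^{-1}$ is bounded and Lipschitz on $2J$. Thus $\|u\|^2\lesssim\|u\|_W\|(B-i\mu^{1/2})u\|_{W^*}$, and \eqref{eq:claim} follows from \eqref{eq:en}.

In case (a) we take $z=\Re B$ as the variable, which changes all the norms by bounded factors. Then $zu=i\alpha u+Bu$, and so
\[
\sup_\xi|\hat u(\xi)|^2\le2\int|\hat u|\,|\p_\xi\hat u|\,d\xi\lesssim\alpha\|u\|^2+\|u\|_W\|Bu\|_{W^*}.
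\]
Since $\lb\xi\rb^{-3/2}$ is integrable, \eqref{eq:claim} again follows from \eqref{eq:en}.

Now \eqref{eq:claim} and $\mathcal E\le\|u\|_W$ give $\|u\|_W\lesssim\|F\|_{W^*}+\mathcal E\lesssim\|F\|_{W^*}+\|F\|_{W^*}^{1/2}\|u\|_W^{1/2}$. Hence $\|u\|_W\lesssim\|F\|_{W^*}$, and \eqref{eq:claim} gives the remaining bound.
\end{proof}

\begin{corollary}\label{cor:loc}
Let $\kappa\ge0$, and let $V,\Phi\in H^1(J)$ solve
\[
BV+i\mu V''-B''\Phi=F,\qquad\Phi''-\kappa^2\Phi-V=G.
\]
Then, uniformly in $\kappa$,
\[
\|\chi V\|_W+\|\chi\Phi\|_{H^1}+\kappa\|\chi\Phi\|\lesssim\|\chi F\|_{W^*}+\|\chi G\|_{H^{-1}}+\|\Phi\|_{L^2(J)}+\mu^{1/2}\|V\|_{L^2(J)}.
\]
\end{corollary}

\begin{proof}
Call the right side $Q$, and put $P=\|\chi\Phi\|_{H^1}$. The function $u=\chi V$ satisfies
\[
Bu+i\mu u''=\chi F+B''\chi\Phi+i\mu\big(2(\chi'V)'-\chi''V\big).
\]
By Lemma \ref{lem:airy} and \eqref{eq:W}, $\|u\|_W+\|u\|_{H^{-3/4}}\lesssim Q+P$. We pair the second equation with $\chi^2\Phi$ and use $\|\chi\Phi\|_{H^{3/4}}\lesssim P^{3/4}Q^{1/4}$. This gives
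\[
\|(\chi\Phi)'\|^2+\kappa^2\|\chi\Phi\|^2=\|\chi'\Phi\|^2-\Re\lb u+\chi G,\chi\Phi\rb\lesssim Q^2+QP+(Q+P)P^{3/4}Q^{1/4}.
\]
Young's inequality yields $P+\kappa\|\chi\Phi\|\lesssim Q$.
\end{proof}

\subsection{The inviscid limit}
The next lemma links the viscous problem to \eqref{eq:gen}.

\begin{lemma}\label{lem:limit}
On a neighborhood of $Y_0$, let $B_n\to B$ in $C^3$, where $\Im B_n=-\alpha_n\le0$ is constant and $B(Y_0)=0\ne B'(Y_0)$. Let $\mu_n\to0+$, and suppose that
\[
B_nV_n+i\mu_nV_n''=F_n+G_n .
\]
Assume that, locally, $V_n$ is bounded in $W_{\mu_n}$, $V_n\rightharpoonup V$ in $H^{-1}$, $F_n\rightharpoonup F$ in $H^1$, and $G_n\to0$ in $W^*_{\mu_n}$. Then $V=F/(B-i0)$ near $Y_0$.
\end{lemma}

\begin{proof}
We use the variable $z=\Re B_n$, and $z=B$ in the limit. Since $zV=F$, the difference $V-F/(z-i0)$ is a Dirac mass at $0$, with some weight $A$. We must show that $A=0$.

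Fix a small $\delta>0$ and put $\chi_\delta=\chi(z/\delta)$, $u_n=\chi_\delta V_n$, $m_n=(B_n')^2$ and $m=B'(Y_0)^2$. Then
\[
(z-i\alpha_n)u_n+i\mu_nm\,\p_z^2u_n=\chi_\delta F_n+g_n,
\]
where
\[
g_n=\chi_\delta G_n+i\mu_n\p_z\big((m-m_n)\p_zu_n\big)+\mu_nO_\delta\big(|V_n|+|\p_zV_n|\big).
\]
On the support of $u_n$ we have $|m-m_n|\le C\delta+o(1)$. Also $\mu_n^{1/2}\|\p_zu_n\|\le C+C_\delta\mu_n^{1/4}$. So \eqref{eq:W} gives $\limsup\|g_n\|_{W^*}\le C\delta$, with $C$ independent of $\delta$.

In the Fourier variable the equation for $u_n$ is of first order. Integrating it from $+\infty$, we get
\[
\hat u_n(\xi)=i\int_\xi^\infty e^{-\alpha_n(s-\xi)-\mu_nm(s^3-\xi^3)/3}\big(\widehat{\chi_\delta F_n}+\hat g_n\big)(s)\,ds .
\]
For $\xi\ge1$ we have $\int_\xi^\infty e^{-2\mu_nm(s^3-\xi^3)/3}(\lb s\rb^{-2}+\mu_n\lb s\rb^2)\,ds\le C$. The Cauchy--Schwarz inequality and the limit $n\to\infty$ therefore give $|\widehat{\chi_\delta V}(\xi)|\le C_\delta\xi^{-1/2}+C\delta$. On the other hand,
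\[
\widehat{\chi_\delta V}(\xi)=A+i\int_\xi^\infty\widehat{\chi_\delta F}(s)\,ds\longrightarrow A\qquad\text{as }\xi\to+\infty .
\]
Thus $|A|\le C\delta$ for every small $\delta$.
\end{proof}

\subsection{Sources in $L^2$}
Since $b''''$ is only continuous, we shall meet one source that is not uniformly bounded in $W^*$. It can be handled after integration in the spectral parameter.

\begin{lemma}\label{lem:rough}
Let $0<\mu\le1$, let $I_0$ be a compact interval of length at most $1$, and let $g\in C^1(I_0;L^2(\R))$. There exists $V\in L^2(I_0;W)$ such that
\[
\int_{I_0}\Big(\|V(\ell)\|_W^2+\|g(\ell)-(z-\ell)V(\ell)\|_{W^*}^2\Big)\,d\ell\lesssim\|g\|_{C^1(I_0;L^2)}^2 .
\]
\end{lemma}

\begin{proof}
Since $\|\mu\p_z^2V\|_{W^*}\le\|V\|_W$, it suffices to solve $(z-\ell)V+i\mu\p_z^2V=g$ with a bound in $L^2(I_0;W)$.

Suppose first that $g$ does not depend on $\ell$. Kelvin's solution of $\p_su+izu=\mu\p_z^2u$, $u(0)=g$, is
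\[
\hat u(s,\xi)=\hat g(\xi+s)\exp\Big(-\mu\int_0^s(\xi+s')^2ds'\Big).
\]
The bound $|\hat u(s,\xi)|\le|\hat g(\xi+s)|$ and the energy identity give $\int_0^\infty\|u\|_W^2\,ds\lesssim\|g\|^2$. The function $V[g](\ell)=i\int_0^\infty e^{i\ell s}u(s)\,ds$ solves the equation for almost every $\ell$, and $\|V[g]\|_{L^2(\R;W)}\lesssim\|g\|$ by Plancherel's theorem.

In general let $\ell_0=\min I_0$, and take
\[
V(\ell)=V[g(\ell_0)](\ell)+\int_{\ell_0}^\ell V[\p_\ell g(\ell')](\ell)\,d\ell' .
\]
The required bound follows from Minkowski's inequality.
\end{proof}

\section{The limiting absorption principle and bounds on the spectral density function}\label{sec:sdf}

\subsection{The limiting absorption principle}
The following estimate is proved in section \ref{sec:lap}.

\begin{proposition}\label{prop:lap}
Let $\beta\in(-1,2)$. There exist $\epsilon_0,\sigma_0\in(0,1/10)$ such that
\begin{equation}\label{eq:lap}
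\|U\|_{X^\beta}\lesssim\|\cP_cU\|_{Z^\beta}
\end{equation}
for all $0<\epsilon<\epsilon_0$, all integers $k\ge1$, all $|c|\le3\Lambda$ with $\Im c\ge-\sigma_0\epsilon^{1/2}$, and all $U\in H^1(\T_\tp)\times H^1(\T_\tp)$.
\end{proposition}

Fix $\gamma\in(3/2,2)$. We let $\nu_0$ and $\sigma$ be the smallest values of $\epsilon_0$ and $\sigma_0$ for the four exponents $\beta\in\{\gamma,\gamma-1,\gamma-2,-1/2\}$. In this section and the next, $\nu<\nu_0$ and
\[
c=\lambda-i\sigma\epsilon^{1/2},\qquad\lambda\in\R .
\]
The operator $H$ has compact resolvent, and an eigenfunction $v$ would give an element $(v,\Delta_k^{-1}v)$ of the kernel of \eqref{eq:P}. So by \eqref{eq:large} and \eqref{eq:lap}, $H$ has no spectrum on or above this line.

\subsection{The spectral density function}
Since $b''(y_j)\ne0$, we can fix $p\in C^\infty(\T_\tp)$ such that $1-pb''$ and its derivative vanish at $y_1$ and $y_2$. Define
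\[
w=(H-c)^{-1}\omega_{0k},\qquad\phi=\Delta_k^{-1}w+p\,\omega_{0k},\qquad U=(w,\phi).
\]
Then $U$ is a smooth function of $\lambda$ with values in $H^3\times H^3$, and
\begin{equation}\label{eq:U}
\cP_cU=(f,h),\qquad f=(1-pb'')\omega_{0k},\qquad h=\Delta_k(p\,\omega_{0k}).
\end{equation}
We measure the data by
\[
M=M_k=\sum_{n=0}^3k^{3-n}\|\p_y^n\omega_{0k}\|,\qquad N=k^{\gamma-5/2}M .
\]
Note that $k^{-1}M\le N\le M$.

Take a Whitney covering of $[-\Lambda,\Lambda]$ by finitely many intervals
\[
I=\{|\lambda-\lambda_I|\le r_I^2/16\},\qquad|\lambda_I|\le\Lambda,\qquad r_I^2=\min_j|\lambda_I-b_j|+\epsilon^{1/2},
\]
with $O(1)$ intervals in each dyadic range of $r_I$. Choose $\theta_I\in C_c^\infty(I)$ with $|\p_\lambda^n\theta_I|\lesssim r_I^{-2n}$ and $\sum\theta_I=1$ on $[-\Lambda,\Lambda]$.

Fix $I$. For $\lambda\in I$ the weight \eqref{eq:rho} of $c$ is comparable to that of $\lambda_I$. We use the latter throughout, so that $r=r_I$ and $\rho$ do not depend on $\lambda$. Fix a real $\varphi\in C_c^\infty(-1/4,1/4)$ equal to $1$ on $[-1/8,1/8]$. If $r^2\ge2\epsilon^{1/2}$, set
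\[
z=\frac{b(y)-\lambda_I}{r^2},\qquad K=\{y:|z|\le1/3\},\qquad a=\frac{\varphi(z)}{b'}.
\]
If $r^2<2\epsilon^{1/2}$, set $K=\emptyset$ and $a=0$. In both cases put
\[
\zeta=1-ab',\qquad D=\p_\lambda+a\p_y .
\]
On $K$ we have $\min_j|b-b_j|\approx r^2$. On the support of $\zeta$ we have $|b-c|\gtrsim r^2$ for $\lambda\in I$; in the second case this holds because $|\Im c|\gtrsim r^2$. Therefore
\begin{equation}\label{eq:K}
\begin{gathered}
d\approx|b'|\approx\rho\approx r\ \text{ on }K,\qquad|b-c|\gtrsim\rho^2\ \text{ on }\operatorname{supp}\zeta,\\
\rho|\p_y^na|+|\p_y^n\zeta|\lesssim\rho^{-n}\quad\text{for }0\le n\le3 .
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:sdf}
For $\lambda\in I$,
\begin{equation}\label{eq:sdf1}
\|U\|_{X^\gamma}+\|\zeta\p_yU\|_{X^{\gamma-1}}+\|DU\|_{X^{\gamma-2}}\lesssim N.
\end{equation}
Moreover, there is a function $v_1(y,\lambda)$, vanishing for $y\notin K$, such that
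\begin{equation}\label{eq:sdf2}
\int_I\|D^2U-(v_1,0)\|_{X^{-1/2}}\,d\lambda\lesssim r^{\gamma-3/2}M.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1: the data.}
For $n\ge1$ we have $\|u\|_{H^n,0}\lesssim\|u\|_{H^n(\T_\tp)}$. Also $|\p_y^n(1-pb'')|\lesssim\rho^{2-n}$ for $n\le2$. Hence $\|f\|_{H^2,2}\lesssim k^{-1}M\le N$.

Next, $k\|h\|+k^{1/2}\|h\|_{L^\infty}+\|h\|_{H^1}\lesssim M$. Since $0<2-\gamma<1/2$, this gives
\[
\|h\|_{L^2,\gamma-2}\lesssim\sup_{R>0}R^{2-\gamma}\min\{1,(kR)^{-1/2}\}\,k^{-1/2}M=N .
\]
By \eqref{eq:N2} and \eqref{eq:K},
\begin{equation}\label{eq:data1}
\|(f,h)\|_{Z^\gamma}+\|\zeta\p_y(f,h)\|_{Z^{\gamma-1}}+\|D(f,h)\|_{Z^{\gamma-2}}\lesssim N.
\end{equation}
Finally, $D^2f=a^2f''+aa'f'$, and both $f''+pb''''\omega_{0k}$ and $h$ are $O(M)$ in $H^1(\T_\tp)$. Therefore
\begin{equation}\label{eq:data2}
\|D^2(f,h)+(a^2b''''p\,\omega_{0k},0)\|_{Z^{-2}}\lesssim M.
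\end{equation}

{\bf Step 2: one derivative.}
We say that an operator has \emph{order} $s$ if it is of the form
\[
(v,\phi)\mapsto\big(m_0(b-c)v+i\epsilon\,\cC v+m_1\phi,\ \cC\phi\big),\qquad\cC=m_2\p_y^2+m_3\p_y,
\]
with $m_0,m_1,m_2\in\cS^s$ and $|m_3|\lesssim\rho^{s-1}$. In that case $\|\cC u\|_{H^{-1},\beta+s-2}\lesssim\|u\|_{H^1,\beta}$. Using both parts of \eqref{eq:N3} for the viscous term, we see that the operator maps $X^\beta$ boundedly to $Z^{\beta+s}$.

A direct computation gives
\begin{equation}\label{eq:Q}
\cQ(v,\phi):=[\cP_c,D](v,\phi)=\big(\zeta v+i\epsilon\,\cC_av+ab'''\phi,\ \cC_a\phi\big),\qquad\cC_a=2a'\p_y^2+a''\p_y,
\end{equation}
and likewise
\[
[\cP_c,\zeta\p_y](v,\phi)=\big(-\zeta b'v+i\epsilon\,\cC_\zeta v+\zeta b'''\phi,\ \cC_\zeta\phi\big).
\]
By \eqref{eq:K} we have $\zeta/(b-c)\in\cS^{-2}$, so these commutators have orders $-2$ and $-1$. Now \eqref{eq:sdf1} follows from \eqref{eq:data1} and Proposition \ref{prop:lap}, applied first to $U$ and then to $\zeta\p_yU$ and $DU$.

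{\bf Step 3: two derivatives.}
We have $\cP_cD^2U=D^2(f,h)+2\cQ DU+[D,\cQ]U$. Here
\[
[D,\cQ]U=\big(a\zeta'w+i\epsilon\,\tilde\cC w+aa'b'''\phi,\ \tilde\cC\phi\big)+(a^2b''''\phi,0),
\]
where $\tilde\cC=(2aa''-4a'^2)\p_y^2+(aa'''-3a'a'')\p_y$. The first summand is an operator of order $-4$ applied to $U$. By \eqref{eq:sdf1} and \eqref{eq:data2},
\begin{equation}\label{eq:D2}
\|\cP_cD^2U-(g,0)\|_{Z^{\gamma-4}}\lesssim M,\qquad g:=a^2b''''(\phi-p\,\omega_{0k}).
\end{equation}

If $K=\emptyset$, then $g=0$ and we take $v_1=0$. Otherwise $K$ consists of two intervals. On each of them $z$ is a coordinate, related to $y/r$ by a uniformly $C^2$ change of variable. Put $\ell=(\lambda-\lambda_I)/r^2$. Since $\p_\lambda\phi=D\phi-a\phi'$, the bound \eqref{eq:sdf1} shows that $g$ is $O(r^{-2}M)$ in $C^1_\ell L^2_z$.

On each interval let $V$ be given by Lemma \ref{lem:rough} with $\mu=\epsilon/r^4$. Set $v_1=r^{-2}\tilde\varphi(z)V$, where $\tilde\varphi\in C_c^\infty(-1/3,1/3)$ equals $1$ on $[-1/4,1/4]$. Then $g-(b-\lambda)v_1=\tilde\varphi\,(g-(z-\ell)V)$, and hence
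\[
\int_I\big(\|v_1\|_{W,-4}+\|g-(b-\lambda)v_1\|_{W^*,-2}\big)\,d\lambda\lesssim r^2M .
\]
By \eqref{eq:N3} the integrand controls $\|(g,0)-\cP_c(v_1,0)\|_{Z^{-2}}$. Together with \eqref{eq:D2}, this gives
\[
\int_I\big\|\cP_c\big(D^2U-(v_1,0)\big)\big\|_{Z^{\gamma-4}}\,d\lambda\lesssim r^2M .
\]
By \eqref{eq:N1}, $\|\cdot\|_{Z^{-1/2}}\le r^{\gamma-7/2}\|\cdot\|_{Z^{\gamma-4}}$. Proposition \ref{prop:lap} with $\beta=-1/2$ now yields \eqref{eq:sdf2}.
\end{proof}

\section{Proof of the main theorem}\label{sec:thm}

\subsection{Reduction to one spectral interval}
On $L^\infty$, the semigroup generated by $\epsilon\p_y^2-ib$ is contractive, and the operators $k^2\Delta_k^{-1}$ and $k\p_y\Delta_k^{-1}$ are uniformly bounded. By Gronwall's inequality, for $t\le1$,
\[
|\omega_k|+k|\psi_k|+|\p_y\psi_k|\lesssim\|\omega_{0k}\|_{L^\infty}\lesssim k^{-2}M_k .
\]
Since $\sum M_k^2\lesssim\|\omega_0\|_{H^3}^2$, the theorem holds for $t\le1$.

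Now let $t\ge1$. Put $\Omega=e^{\sigma\epsilon^{1/2}\tau}e^{-i\tau H}\omega_{0k}$ and $\Psi=\Delta_k^{-1}\Omega$. We shall prove that
\begin{equation}\label{eq:goal}
\tau^2|\Psi|\lesssim d^{\gamma-2}M,\qquad\tau|\p_y\Psi|\lesssim M,\qquad|\Omega|\lesssim(d+t^{-1/2})^\gamma N.
\end{equation}
These bounds imply \eqref{eq:damp} and \eqref{eq:depl}. Indeed, $\tau=kt$ and $\epsilon^{1/2}\tau\ge\nu^{1/2}t$, and since $\gamma<2$ the Cauchy--Schwarz inequality gives $\sum_k(k^{-1}+k^{\gamma-5/2})M_k\lesssim\|\omega_0\|_{H^3}$.

For fixed $\nu$ and $k$ the semigroup $e^{-i\tau H}$ is analytic on $H^1$, so its growth bound equals its spectral bound \cite[Chapter IV, Section 3]{EN}. By \eqref{eq:large}, $H$ has only finitely many eigenvalues with imaginary part at least $-1$, and they lie strictly below our line. Thus $\Omega$ decays exponentially, and $w=i\int_0^\infty e^{i\lambda\tau}\Omega\,d\tau$. We invert this formula. Write
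\[
[u]=[u]_I=\frac1{2\pi i}\int_\R e^{-i\lambda\tau}\theta_I(\lambda)\,u(y,\lambda)\,d\lambda .
\]
On the support of $1-\sum\theta_I$, \eqref{eq:large} gives $\|\p_\lambda^nw\|_{H^1}\lesssim|\lambda|^{-n-1}k^{-2}M$ for $n\le2$. Also $\p_\lambda\phi=\Delta_k^{-1}\p_\lambda w$. Hence, uniformly in $y$,
\begin{equation}\label{eq:rep}
\begin{gathered}
\Omega=\sum_I[w]_I+O(\tau^{-1}k^{-2}M),\\
i\tau\p_y\Psi=\sum_I\p_y[\p_\lambda\phi]_I+O(M),\qquad-\tau^2\Psi=\sum_I[\p_\lambda^2\phi]_I+O(M).
\end{gathered}
\end{equation}
For the first remainder we integrated by parts once in $\lambda$.

Integration in $\lambda$ turns the weak control of the vorticity in \eqref{eq:XZ} into an $L^2$ bound.

\begin{lemma}\label{lem:trace}
Let $v(\lambda)$, $\lambda\in I$, be the first component of a continuous family of pairs with $X^\beta$ norm at most $1$. Then $\|\int_Iv\,d\lambda\|_{L^2,\beta-2}\lesssim r^2$.
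\end{lemma}

\begin{proof}
On a cell disjoint from $K$ this follows from \eqref{eq:K} and \eqref{eq:ell}. On a cell meeting $K$ we have $R\approx r$. Put $\ell=\lambda/R^2$ and
\[
u(s)=\int e^{-is\ell}\chi R^2v^{y_0}\,d\ell,\qquad F(s)=\int e^{-is\ell}\chi\big((b-\lambda)v\big)^{y_0}d\ell ,
\]
where the integrals are over $\lambda\in I$. By \eqref{eq:N3} and Plancherel's theorem, $\|u\|_{L^2(\R;W)}+\|F\|_{L^2(\R;W^*)}\lesssim R^\beta$. Moreover $\p_su+iR^{-2}b^{y_0}u=iF$, and $\|u(s)\|\to0$ as $s\to\infty$. As $b$ is real,
\[
\|u(0)\|^2\le2\int_0^\infty|\lb F,u\rb|\,ds\lesssim R^{2\beta}\approx(r^2R^{\beta-2})^2 .
\]
Since $u(0)=\chi(\int_Iv\,d\lambda)^{y_0}$, this is the claim.
\end{proof}

Bounded scalar factors such as $e^{-i\lambda\tau}\theta_I$ can be absorbed into $v$ when we apply the lemma.

\subsection{Vorticity depletion}
Fix $I$. By Lemma \ref{lem:trace} and \eqref{eq:sdf1},
\begin{equation}\label{eq:wL2}
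\|[w]\|_{L^2,\gamma-2}+\|\zeta\p_y[w]\|_{L^2,\gamma-3}+\|[Dw]\|_{L^2,\gamma-4}\lesssim r^2N.
\end{equation}
Integration by parts gives
\[
(i\tau+a\p_y)[w]=[Dw]+\frac1{2\pi i}\int e^{-i\lambda\tau}\theta_I'\,w\,d\lambda .
\]
Since $\rho\approx r$ on $K$, Lemma \ref{lem:trace} shows that $\|\mathbf 1_K\,(i\tau+a\p_y)[w]\|_{L^2,\gamma-4}\lesssim r^2N$.

For any real function $m$ we have $\big|\p_y|u|\big|\le|\p_yu+imu|$ almost everywhere. We take $m=\tau b'\mathbf 1_K$ and use $\zeta+ab'=1$ to get
\[
\big|\p_y|[w]|\big|\le\big|\zeta\p_y[w]\big|+\mathbf 1_K|b'|\,\big|(i\tau+a\p_y)[w]\big| .
\]
Consequently
\begin{equation}\label{eq:w1}
\big\|\,|[w]|\,\big\|_{H^1,\gamma-2}\lesssim r^2N,\qquad\text{and so}\qquad|[w]|\lesssim r^\gamma N\ \text{ on }\T_\tp .
\end{equation}

Close to the critical points we can gain a power of $\tau$. Suppose that $d(y_0)\le\eta r$. On the cell at $y_0$ we have $d\le4\eta\rho$. As $\eta$ is small, \eqref{eq:K} shows that this cell is disjoint from $K$. On it $D=\p_\lambda$ and $v_1=0$, and
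\[
-\tau^2[w]=\frac1{2\pi i}\int e^{-i\lambda\tau}\big(\theta_I''w+2\theta_I'Dw+\theta_ID^2w\big)\,d\lambda .
\]
By \eqref{eq:ell}, Proposition \ref{prop:sdf} and $R\ge r$,
\[
\tau^2\|\chi[w]^{y_0}\|\lesssim\big(r^{-2}R^{\gamma-2}+R^{\gamma-4}+r^{\gamma-3/2}R^{-5/2}\big)M\lesssim r^{\gamma-4}M.
\]
We apply the inequality $|u(0)|^2\le2\|u\|\|u'\|$ to $u=\chi|[w]^{y_0}|$ and use \eqref{eq:w1}. This gives
\begin{equation}\label{eq:w2}
|[w](y_0)|\lesssim\tau^{-1}r^{\gamma-2}M\le t^{-1}r^{\gamma-2}N\qquad\text{if }d(y_0)\le\eta r .
\end{equation}

Given $y$, put $r_0=d(y)/\eta+t^{-1/2}$. We use \eqref{eq:w1} when $r_I\le r_0$ and \eqref{eq:w2} when $r_I>r_0$. Both sums are geometric, so
\[
\sum_I|[w]_I(y)|\lesssim\big(r_0^\gamma+t^{-1}r_0^{\gamma-2}\big)N\lesssim r_0^\gamma N .
\]
With \eqref{eq:rep}, this proves the third bound in \eqref{eq:goal}.

\subsection{Inviscid damping}
Fix $I$ again. Proposition \ref{prop:sdf} gives
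\begin{equation}\label{eq:p0}
\|[\phi]\|_{H^1,\gamma}+\|[D\phi]\|_{H^1,\gamma-2}\lesssim r^2M,\qquad|[D^2\phi]|\lesssim r^{\gamma-3/2}\rho^{-1/2}M.
\end{equation}
We improve the first two bounds by elliptic regularity, uniformly in $k$.

By \eqref{eq:w1}, $\Delta_k[\phi]=[w]+[h]=O(r^\gamma M)$. Suppose that $\rho(y_0)\lesssim r$. Then $|[\phi]|\lesssim r^{\gamma+2}M$ for $|y-y_0|\le r$, and on this interval the maximum principle gives
\[
|[\phi](y)|\lesssim r^\gamma M\Big(k^{-2}+r^2\,\frac{\cosh k(y-y_0)}{\cosh kr}\Big).
\]
Hence $k^2|[\phi](y_0)|\lesssim r^\gamma M$, and the same bound holds for $\p_y^2[\phi](y_0)$. Interpolating on intervals of length $r$, we obtain
\begin{equation}\label{eq:p1}
r^{-1}|\p_y[\phi]|+|\p_y^2[\phi]|\lesssim r^\gamma M\qquad\text{on }K.
\end{equation}

Next, \eqref{eq:U} and \eqref{eq:Q} give
\[
\Delta_k[D\phi]=[Dw]+[ah']+\cC_a[\phi].
\]
Each term on the right is $O(r^2M)$ in the norm $\|\cdot\|_{L^2,\gamma-4}$. This follows from \eqref{eq:wL2}, from $\|h\|_{H^1}\lesssim M$ and from \eqref{eq:p1}, respectively. On each cell we apply the inequality $\|u''\|\le\|u''-(kR)^2u\|$ to $u=\chi[D\phi]^{y_0}$ and use \eqref{eq:p0}. We find that $\|[D\phi]\|_{H^2,\gamma-2}\lesssim r^2M$, and so
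\begin{equation}\label{eq:p2}
|\p_y[D\phi]|\lesssim r^2\rho^{\gamma-3}M\le r^{\gamma-1}M\qquad\text{on }\T_\tp .
\end{equation}

Since $a$ does not depend on $\lambda$,
\[
[\p_\lambda\phi]=[D\phi]-a\p_y[\phi],\qquad[\p_\lambda^2\phi]=[D^2\phi]-2a\p_y[D\phi]+(a\p_y)^2[\phi].
\]
Recall that $a$ is supported in $K$ and that $\rho\ge r+d$. From \eqref{eq:K} and \eqref{eq:p0}--\eqref{eq:p2} we conclude that
\[
|\p_y[\p_\lambda\phi]|\lesssim r^{\gamma-1}M,\qquad|[\p_\lambda^2\phi]|\lesssim r^{\gamma-3/2}(r+d)^{-1/2}M .
\]
As $3/2<\gamma<2$, the sums over dyadic $r\lesssim1$ are $O(M)$ and $O(d^{\gamma-2}M)$. With \eqref{eq:rep}, this proves the first two bounds in \eqref{eq:goal}, and Theorem \ref{thm} follows. \qed

\section{Proof of the limiting absorption principle}\label{sec:lap}

\subsection{A Liouville theorem for the Poiseuille flow}
For a function $u$ on $\R$, we write $u=O_2(s)$ if $\|u\|_{L^2(L<|Y|<2L)}\le CL^{s+1/2}$ for all large $L$. In this subsection constants may depend on all the parameters and on the solution.

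\begin{lemma}\label{lem:liou}
Let $\beta<2$, $\mu\ge0$, $\kappa\in[0,\infty]$ and $\Im c\ge0$, with $(\mu,c)\ne(0,0)$. Let $B=mY^2-c$ with $m\in\R\setminus\{0\}$. Suppose that $V\in H^{-1}_{\rm loc}(\R)$ and $\Phi\in H^1_{\rm loc}(\R)$ solve
\begin{equation}\label{eq:pois}
BV+i\mu V''=B''\Phi,\qquad\Phi''-\kappa^2\Phi=V.
\end{equation}
If $\mu=0$ the first equation is understood as $V=B''\Phi/(B-i0)$, and if $\kappa=\infty$ the second is understood as $\Phi=0$. Assume that
\begin{equation}\label{eq:growth}
\Phi=O_2(\beta),\qquad|\Phi'|+\mu|V'|=O_2(\beta-1),\qquad V=O_2(\beta-2).
\end{equation}
Then $V=\Phi=0$.
\end{lemma}

\begin{proof}
The substitution $(B,V,\Phi)\mapsto(-\bar B,\bar V,\bar\Phi)$ preserves the hypotheses. After this substitution, if needed, and a division by $|m|$, we may assume that $m=1$. We call the case $\mu=0$, $c\in(0,\infty)$ \emph{singular}. The solution is smooth, except at $\pm\sqrt c$ in the singular case.

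{\bf Step 1: $\Phi=O_2(0)$.}
We may assume that $\kappa<\infty$. For large $|Y|$ put $u=\Phi+i\mu V/Y^2$ and $q=\kappa^2+2/Y^2$. Then $u=O(|Y|^\beta)$ by \eqref{eq:growth}, and \eqref{eq:pois} gives
\[
u''-qu=\frac{(c-i\mu q)V}{Y^2}-\frac{4i\mu V'}{Y^3}+\frac{6i\mu V}{Y^4}=:F=O_2(\beta-4).
\]
Since $\beta<2$, the function $YF$ is integrable at infinity. Fix a large $L_0$. For every $\delta>0$, the maximum principle on $[L_0,\infty)$ gives
\[
|u(Y)|\le|u(L_0)|+\delta Y^2+\int_{L_0}^\infty\min\{Y,Y'\}\,|F(Y')|\,dY' .
\]
Letting $\delta\to0$ shows that $u$ is bounded as $Y\to+\infty$. The same argument applies at $-\infty$. As $V=O_2(0)$, we conclude that $\Phi=O_2(0)$.

{\bf Step 2: the energy identity.}
Let $0\le\chi_L\le1$ be a cutoff to $[-2L,2L]$, equal to $1$ on $[-L,L]$, with $|\chi_L'|\le C/L$. We compute $2\lb V,\chi_L^2\Phi\rb$ from each of the two equations and compare the results. Since $\Phi$ and $V$ are $O_2(0)$, we obtain
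\begin{equation}\label{eq:id}
2\|\chi_L\Phi'\|^2+2\kappa^2\|\chi_L\Phi\|^2+i\mu\|\chi_LV'\|^2+T_L=O\Big(L^{-1/2}\big(\|\chi_L\Phi'\|+\mu\|\chi_LV'\|\big)\Big).
\end{equation}
The terms with $\mu$ are absent if $\mu=0$, and those with $\Phi$ are absent if $\kappa=\infty$. In the non-singular and singular cases, respectively,
\[
T_L=\int\chi_L^2(Y^2-\bar c)|V|^2\,dY,\qquad T_L=4\,{\rm P.V.}\!\int\frac{\chi_L^2|\Phi|^2}{Y^2-c}\,dY+\frac{2\pi i}{\sqrt c}\sum_\pm|\Phi(\pm\sqrt c)|^2 .
\]
In both cases $\Im T_L\ge0$, and $\Re T_L$ is bounded below as $L\to\infty$. Adding the real and imaginary parts of \eqref{eq:id} shows that $\|\chi_L\Phi'\|^2+\mu\|\chi_LV'\|^2$ stays bounded. So the right side of \eqref{eq:id} tends to $0$.

If $\Im c>0$, the imaginary part of \eqref{eq:id} gives $V=0$. If $\mu>0$, it gives $V'=0$, and then $V=0$ by \eqref{eq:growth}. If $\mu=0$ and $c<0$, the real part gives $V=0$. In these three cases $\Phi=0$ by the first equation.

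In the singular case we may assume that $\kappa<\infty$. The imaginary part gives $\Phi(\pm\sqrt c)=0$. By Hardy's inequality $V=2\Phi/(Y^2-c)$ is in $L^2_{\rm loc}$, so $\Phi\in C^1$. On each half-line $\pm Y\ge\sqrt c$ the function $|\Phi|^2$ is convex and vanishes at the endpoint. By Step 1 it vanishes identically there. In particular $\Phi(\sqrt c)=\Phi'(\sqrt c)=0$. For $|Y|<\sqrt c$ the equation now gives
\[
|\Phi''(Y)|\le\frac C{Y+\sqrt c}\,\sup_{[Y,\sqrt c]}|\Phi'| .
\]
By Gronwall's inequality $\Phi=0$ on this interval too, and hence $V=0$.
\end{proof}

\subsection{The compactness argument}
We now prove Proposition \ref{prop:lap}.

{\bf Step 1: reductions.}
It suffices to treat $\Im c\ge0$. Indeed, let $c=\lambda-is\epsilon^{1/2}$ with $0\le s\le\sigma_0$. The weights of $c$ and $\lambda$ are comparable. By \eqref{eq:N3} so are the norms \eqref{eq:XZ}, and
\[
\|(\cP_c-\cP_\lambda)U\|_{Z^\beta}\le\sigma_0\|U\|_{X^\beta}.
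\]
This term is absorbed when $\sigma_0$ is small.

Let $\Im c\ge0$, $U=(v,\phi)$ and $\cP_cU=(f,h)$. On the cell at $y_0$, the functions $V=R^2v^{y_0}$ and $\Phi=\phi^{y_0}$ solve the system of Corollary \ref{cor:loc} with
\[
B=\frac{b^{y_0}-c}{R^2},\qquad\mu=\frac\epsilon{R^4},\qquad\kappa=kR,\qquad F=f^{y_0},\qquad G=R^2h^{y_0}.
\]
By \eqref{eq:rho2} we have $|B(0)|+|B'(0)|^2+\mu^{1/2}\approx1$, and clearly $|B''|+|B'''|\lesssim1$. So \eqref{eq:alt} holds if $\eta$ is small. We apply the corollary on every cell, and bound $(b-c)v$ by means of the equation and \eqref{eq:N3}. This gives
\begin{equation}\label{eq:apriori}
\|U\|_{X^\beta}+k\|\phi\|_{L^2,\beta-1}\lesssim\|\cP_cU\|_{Z^\beta}+\|\phi\|_{L^2,\beta}+\|\epsilon^{1/2}v\|_{L^2,\beta}.
\end{equation}

Suppose that \eqref{eq:lap} fails. Then there are $\epsilon_n\to0$, $k_n$, $c_n$ with $\Im c_n\ge0$, and $U_n=(v_n,\phi_n)$ such that
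\[
\|U_n\|_{X^\beta}=1,\qquad\|\cP_{c_n}U_n\|_{Z^\beta}\to0 .
\]
By \eqref{eq:apriori} there are points $\bar y_n$ such that, with $R_n=\rho_n(\bar y_n)$,
\begin{equation}\label{eq:mass}
\|\chi\phi_n^{\bar y_n}\|+\epsilon_n^{1/2}\|\chi v_n^{\bar y_n}\|\gtrsim R_n^\beta,\qquad\text{while}\qquad k_n\|\phi_n\|_{L^2,\beta-1}\lesssim1 .
\end{equation}
We pass to subsequences freely. We may assume that the index $j$ in \eqref{eq:rho} is fixed, that $c_n\to c$, and that $R_n$ converges.

{\bf Step 2: the case $\lim R_n>0$.}
The weights converge uniformly to $|y-y_j|+|c-b_j|^{1/2}$. Let $\mathcal O$ be the set where this limit is positive. It is $\T_\tp$ if $c\ne b_j$, and $\T_\tp\setminus\{y_j\}$ if $c=b_j$. The cells at $\bar y_n$ stay in a compact subset of $\mathcal O$.

Locally in $\mathcal O$, $\phi_n$ is bounded in $H^1$, $v_n$ is bounded in $W_{\epsilon_n}$, and the sources tend to $0$ in $W^*_{\epsilon_n}\times H^{-1}$. Thus $\phi_n\to\phi$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, and $v_n$ converges weakly in $H^{-1}_{\rm loc}$. By \eqref{eq:W}, $\epsilon_n^{1/2}v_n\to0$ in $L^2_{\rm loc}$. Now \eqref{eq:mass} shows that $\phi\ne0$ and that $k_n$ is bounded, say $k_n=k$. We pass to the limit in the equations, using Lemma \ref{lem:limit} at the zeros of $b-c$ in $\mathcal O$, which are simple. The result is
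\[
\Delta_k\phi=\frac{b''\phi}{b-c-i0}\qquad\text{in }\mathcal O .
\]
If $c\notin b(\T_\tp)$, then $\Delta_k\phi$ is an eigenfunction of $L_k$. If $c\in b(\T_\tp)\setminus\{b_1,b_2\}$, then $\phi$ solves \eqref{eq:gen}. Both are excluded by Assumption \ref{as}.

There remains the case $c=b_j$. Then $|\phi|\lesssim|y-y_j|^\beta$ and $\phi''=q\phi$, where $q=(2+o(1))|y-y_j|^{-2}$ as $y\to y_j$. For each $s\in(-1,2)$, the function $|y-y_j|^s$ is a supersolution of $-\p_y^2+q$ near $y_j$. Fix $\beta'\in(-1,\beta)$. On a fixed punctured neighborhood of $y_j$, the maximum principle gives
\[
|\phi|\le C|y-y_j|^{7/4}+\delta|y-y_j|^{\beta'}\qquad\text{for every }\delta>0 .
\]
Hence $|\phi|\le C|y-y_j|^{7/4}$, and $\phi''$ is square integrable on both sides of $y_j$. The one-sided limits of $\phi$ and $\phi'$ at $y_j$ therefore exist, and they vanish. So $\phi\in H^2(\T_\tp)$, and $\Delta_k\phi$ is an eigenfunction of $L_k$ with eigenvalue $b_j$. This again contradicts Assumption \ref{as}.

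{\bf Step 3: the case $R_n\to0$.}
Put
\[
\Phi_n(Y)=R_n^{-\beta}\phi_n(y_j+R_nY),\qquad V_n(Y)=R_n^{2-\beta}v_n(y_j+R_nY).
\]
Since $R_n\ge r_n$, we may assume that
\[
\frac{c_n-b_j}{R_n^2}\to c_*,\qquad\mu_n:=\frac{\epsilon_n}{R_n^4}\to\mu,\qquad k_nR_n\to\kappa\in[0,\infty].
\]
The coefficients $R_n^{-2}(b(y_j+R_nY)-c_n)$ converge in $C^3_{\rm loc}$ to $B=\frac12b''(y_j)Y^2-c_*$. The rescaled weights $\rho_n/R_n$ converge to $|Y|+(|c_*|+\mu^{1/2})^{1/2}$. Let $\mathcal O\subset\R$ be the set where this limit is positive. The rescaled cells at $\bar y_n$ stay in a compact subset of $\mathcal O$.

Locally in $\mathcal O$, the pairs $(V_n,\Phi_n)$ are bounded in $W_{\mu_n}\times H^1$, and the rescaled sources tend to $0$ in $W^*_{\mu_n}\times H^{-1}$. Let $(V,\Phi)$ be a weak limit in $H^{-1}_{\rm loc}\times H^1_{\rm loc}$. It solves \eqref{eq:pois} in $\mathcal O$, with the conventions of Lemma \ref{lem:liou}. For $\mu=0$ this uses Lemma \ref{lem:limit}, and for $\kappa=\infty$ it uses the second bound in \eqref{eq:mass}.

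The limit is not zero. Indeed, $\Phi_n\to\Phi$ in $L^2_{\rm loc}$. If $\mu>0$ then also $V_n\to V$ in $L^2_{\rm loc}$, and if $\mu=0$ then $\mu_n^{1/2}V_n\to0$ in $L^2_{\rm loc}$. So \eqref{eq:mass} gives $(\mu^{1/2}V,\Phi)\ne(0,0)$.

Suppose that $(\mu,c_*)\ne(0,0)$, so that $\mathcal O=\R$. The bounds \eqref{eq:growth} follow from $\|U_n\|_{X^\beta}=1$ by weak lower semicontinuity. For the bound on $V$ we use \eqref{eq:ell}, which applies on the cells where $|Y|$ is large. This contradicts Lemma \ref{lem:liou}.

Suppose finally that $\mu=c_*=0$. Then $\Phi\ne0$, so $\kappa<\infty$. For $Y\ne0$ we have
\[
\Phi''=(\kappa^2+2Y^{-2})\Phi,\qquad|\Phi|\lesssim|Y|^\beta .
\]
Since $-1<\beta<2$, the maximum principle on each half-line gives $|\Phi|\le\delta(Y^2+|Y|^{-1})$ for every $\delta>0$. Thus $\Phi=0$, a contradiction. This completes the proof of Proposition \ref{prop:lap}. \qed

\end{document}
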